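# Finite-strain plasticity without gradient regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global existence theorems in multiplicative plasticity have obtained compactness by controlling derivatives of the plastic strain. We prove existence for the local theory, in which the flow rule contains no spatial derivatives. For viscoplasticity we obtain global solutions for large data, with nonconvex elastic energy and without any hardening assumption. For rate-independent plasticity we obtain global strong and energetic solutions for large data, for a class of frame-indifferent multiplicative energies. For the model of Grandi and Stefanelli with its gradient term deleted, we obtain strong solutions under strong hardening. For small loads these are energetic solutions.

## 1. Introduction and results

### 1.1. Previous work

In finite plasticity the deformation gradient splits as $\nabla y=F_eP$ with $\det P=1$, and the stored energy is $W_e(\nabla yP^{-1})+H(P)$. Energy estimates give only weak convergence of $\nabla y$ and $P$, while the equations are nonlinear in both. Rate-independent incremental problems can in fact develop microstructure [CHM, CT]. Grandi and Stefanelli [GS] wrote that regularizing the plastic variable "seems at the moment unavoidable".

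The best previous results known to me are these.

* **With a plastic gradient.** Energetic solutions exist if the energy controls $\nabla P$ (Mainik–Mielke [MM]) or $\nabla(P^\top P)$ [GS]. Mielke, Rossi and Savaré [MRS] treat viscoplasticity with $\nabla P\in L^q$, where $q$ exceeds the dimension. To obtain the flow rule and the energy balance, they also add a dominating elastic energy depending on $\nabla y$ alone.
* **With control of dislocations.** Evolutions exist if $P$ is constrained to be a gradient (Kružík–Melching–Stefanelli [KMS]) or is driven by discrete dislocation lines (Rindler [R]). Mielke and Müller [MMu] solve incremental problems with a term in $\operatorname{curl}P$.
* **Without such terms.** Mielke [M] solves incremental problems for special energies. Neff [N] proves short-time existence for a rate-dependent model with grain boundary relaxation.

See [SV] for a recent account. To my knowledge, the theorems below are the first global-in-time existence results for multidimensional multiplicative plasticity with a local flow rule and no control of derivatives of $P$.

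Throughout, $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain, $n\ge2$, $T>0$ is arbitrary, and $\langle F\rangle=1+|F|$.

### 1.2. Viscoplasticity

Let $p\ge2$ and
$$W(F,P)=w(F,P)+W_\infty(F),\qquad w(F,P)=W_e(FP^{-1})+H(P).$$
The driving stress, which is the Mandel stress minus the backstress, is $\Sigma(F,P)=-\partial_Pw(F,P)P^\top$. We assume:

**(V1)** $W_e\in C^2(\mathbb R^{n\times n})$, $W_e(F)\ge c|F|^p-C$, $|D^2W_e(F)|\le C\langle F\rangle^{p-2}$, and $W_e(F)-c(|F|^2+|F|^p)$ is quasiconvex. The function $H\in C^2(GL^+(n))$ is arbitrary.

**(V2)** $\Phi=D\psi$, where $\psi\ge0$ is convex and $\psi(0)=0$. The map $\Phi$ is Lipschitz, bounded and trace-free.

**(V3)** Either **(a)** $W_\infty=0$, or **(b)** $W_\infty$ is a lower semicontinuous convex function of the minors of $F$, with values in $(-\infty,\infty]$, and $W_\infty(F)\ge e^{c|F|^p}-C$.

Let $\mathcal Y=\{y\in W^{1,p}(\Omega;\mathbb R^n):y=y_D\text{ on }\Gamma_D\}$, where $\Gamma_D\subset\partial\Omega$ has positive measure, $y_D\in W^{1,p}$ and $\int W_\infty(\nabla y_D)<\infty$. Let the body force $b$ and the traction $\tau$ be $C^1$ in time with values in $L^\infty$. Put
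$$\langle\ell(t),y\rangle=\int_\Omega b(t)\cdot y+\int_{\partial\Omega}\tau(t)\cdot y,\qquad \mathcal E(t,y,P)=\int_\Omega W(\nabla y,P)-\langle\ell(t),y\rangle .$$

**Theorem A.** *Assume (V1)–(V3) and let $P_0\in L^\infty(\Omega;SL(n))$. There are a Lipschitz map $P:[0,T]\to L^\infty(\Omega;SL(n))$ with $P(0)=P_0$ and a bounded measurable map $y:[0,T]\to\mathcal Y$ such that*
$$y(t)\text{ minimizes }\mathcal E(t,\cdot,P(t))\text{ for every }t,\qquad \dot PP^{-1}=\Phi(\Sigma(\nabla y,P))\ \text{ a.e.}$$
*Moreover, for every $t$,*
$$\mathcal E(t,y(t),P(t))+\int_0^t\!\!\int_\Omega\Sigma:\dot PP^{-1}=\mathcal E(0,y(0),P_0)-\int_0^t\langle\dot\ell,y\rangle .$$

Zero hardening, softening, crystal slip and nonuniqueness of elastic minimizers are all allowed.

Case (b) includes orientation preservation and incompressibility. Indeed $\det F=\det F_e$, so a convex volumetric energy that blows up as $\det F_e\downarrow0$ can be placed in $W_\infty$. The remaining part of $W_\infty$ may vanish on an arbitrarily large ball.

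Boundedness of $\Phi$ caps the plastic strain rate at an arbitrary level. For materials of limited extensibility the cap can be removed.

**Corollary A′.** *Assume (V1) and (V3b), with $W_\infty(F)=\infty$ for $|F|>L$. Let*
$$\Phi(\Sigma)=\vartheta(|\operatorname{dev}\Sigma|)\frac{\operatorname{dev}\Sigma}{|\operatorname{dev}\Sigma|},$$
*where $\vartheta$ is locally Lipschitz and nondecreasing and $\vartheta(0)=0$. This includes the Perzyna and Norton laws. The conclusion of Theorem A holds in each of the following cases:*

1. *$H(P)=h|P|^s$ with $h>0$ and $s>(n-1)p$;*
2. *$H=0$, $W_e(F)=\frac\mu2|F|^2$, and $W_\infty(F)=\infty$ unless $\det F=1$.*

### 1.3. Rate-independent plasticity

We use the formulation of [GS], with $n=3$. Write $C_p=P^\top P=e^{2z}$, where $z$ lies in the space $Z$ of symmetric trace-free matrices. Give $Z$ the Riemannian metric
$$|\dot z|_z=\tfrac12|C_p^{-1/2}\dot C_pC_p^{-1/2}|,$$
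with distance $d$. The dissipation of [GS] is $r|\dot z|_z$, where $r>0$ is the yield stress.

Given $W(F,z)$, let $\xi=-\operatorname{grad}_zW$. A **strong solution** is a Lipschitz map $(y,z):[0,T]\to H^1\times L^2$ such that
$$-\operatorname{div}\partial_FW(\nabla y,z)=b(t)\quad\text{in distributions, for every }t,\tag{1}$$
$$|\xi|_z\le r,\qquad \dot z=\lambda\xi,\qquad\lambda\ge0,\qquad\lambda(|\xi|_z-r)=0\quad\text{a.e.}\tag{2}$$
Condition (2) is the flow rule $0\in\partial_{\dot z}(r|\dot z|_z)+\partial_zW$.

Suppose $y=\mathrm{id}$ on $\partial\Omega$, and put $\mathcal E(t,y,z)=\int_\Omega(W(\nabla y,z)-b(t)\cdot y)$. The solution is **energetic** if, for every $t$, every $\hat y\in\mathrm{id}+W_0^{1,p}$ and every measurable $\hat z$,
$$\mathcal E(t,y(t),z(t))\le\mathcal E(t,\hat y,\hat z)+r\int_\Omega d(z(t),\hat z),\tag{S}$$
$$\mathcal E(t,y(t),z(t))+r\int_0^t\!\!\int_\Omega|\dot z|_z=\mathcal E(0,y(0),z(0))-\int_0^t\!\!\int_\Omega\dot b\cdot y.\tag{E}$$

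**Theorem B.** *Suppose that $U=W+c_*\det F$ is smooth on $\mathbb R^{3\times3}\times Z$ for some $c_*\in\mathbb R$. Suppose also that, for some $\theta>0$ and $p>3$,*
$$\operatorname{Hess}U\ge2\theta,\qquad U\ge c|F|^p-C,\qquad|\partial_FU|\le C(1+|U|)^{1-1/p},$$
*where the Hessian refers to the product metric. Let $r>0$ and $b\in C^1([0,T];L^2)$. Let $y_0\in\mathrm{id}+W_0^{1,p}$ and $z_0$ have finite energy and satisfy (1) at $t=0$ and $|\xi|_{z_0}\le r$. Then there is a strong, energetic solution starting from $(y_0,z_0)$.*

**Corollary B′.** *Let $W_e(F)=a_1|F|^2+a_2|F|^4-a_3\det F$ with $a_i>0$. There is $C_0=C_0(a_1,a_2)$ such that Theorem B applies to*
$$W(F,z)=W_e(FC_p^{-1/2})+he^{|z|^2}+\kappa(|F|^2+|F|^8)$$
*whenever $h,\kappa>0$ and $h\kappa\ge C_0$.*

This threshold does not depend on $\Omega$, $T$, the yield stress or the loads. For $a_1<3a_2$ and $a_3=2a_1+12a_2$, the function $W_e$ is minimal exactly on $SO(3)$.

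The last theorem concerns the energy of [GS] with the gradient term deleted and nothing added:
$$W_h(F,z)=W_e(Fe^{-z})+hH(z).$$
Here $W_e$ is smooth on $GL^+(3)$, infinite elsewhere, and $DW_e(I)=0$. The function $H$ is smooth near $0$, with $DH(0)=0$ and $D^2H(0)>0$.

Let $\partial\Omega$ be smooth and $0<\alpha<1$. A **stable elastic branch** is a map $\bar y\in C^1([0,T];C^{1,\alpha}(\overline\Omega))$ with $\bar y(0)=\mathrm{id}$, $\det\nabla\bar y>0$ and $-\operatorname{div}DW_e(\nabla\bar y)=b$, such that for some $c_0>0$
$$\int_\Omega D^2W_e(\nabla\bar y(t))[\nabla\eta,\nabla\eta]\ge c_0\|\nabla\eta\|_2^2\qquad(\eta\in H_0^1,\ 0\le t\le T).$$
Its strains and rotations may be large.

**Theorem C.** *(i) For every stable elastic branch and every $r>0$ there is $h_0$ with the following property. For $h\ge h_0$, the energy $W_h$ admits a strong solution starting from $(\mathrm{id},0)$ with $y=\bar y$ on $\partial\Omega$. The fields $\nabla y$ and $z$ are continuous and bounded in $C^\alpha(\overline\Omega)$ uniformly in time, and $\det\nabla y>0$.*

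*(ii) Assume also that $W_e(I)=H(0)=0$ and*
$$W_1(F,z)\ge c\operatorname{dist}^2(F,SO(3))+c|z|^2.\tag{3}$$
*Let $r_0>0$ and $b_0\in C^1([0,T];L^\infty)$ with $b_0(0)=0$. There are $h_0,\varepsilon_0>0$ such that, for $h\ge h_0$ and $0<\varepsilon\le\varepsilon_0$, the problem with $b=\varepsilon b_0$, $r=\varepsilon r_0$ and $y=\mathrm{id}$ on $\partial\Omega$ has such a solution. This solution is energetic, for any $p\ge3$.*

The scaling in (ii) is that of the linearization theorems in [MS, GS]. The first of these assumes that finite-strain solutions exist, and the second constructs them using a gradient term.

### 1.4. Method and scope

In Theorems A and B, compactness comes from the evolution itself. For Theorem A, elastic minimality bounds the oscillations of $\nabla y$ by those of $P$, and the flow rule then gives a linear Gronwall inequality for the variance of $P$. For Theorem B, the Young measure of material histories at almost every point is compared with a single history by a relative energy. For Theorem C, we work with functions that are Hölder continuous in space with values in $BV$ in time. Both the flow rule and elliptic solution operators preserve this class.

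Propagation of compactness is familiar from [L, FD], and relative energies from [Da, BDS]. Other borrowed ideas are credited where they are used.

The theorems do not cover every local model. Case (V3a) and Theorem B do not enforce $\det\nabla y>0$. The threshold in Theorem C depends on the loading history. I do not settle the rate-independent problem for general energies with weak hardening, and I make no uniqueness claim.

## 2. Proof of Theorem A

Let $M=\sup|\Phi|$. Every solution of $\dot P=VP$ with $|V|\le M$, $\operatorname{tr}V=0$ and $P(0)=P_0$ stays in the compact set
$$K=\{P\in SL(n):|P|\le e^{MT}\|P_0\|_\infty\}.$$
Constants in this section depend only on $K$ and the data. It suffices to construct a solution on an interval whose length $T_*$ is such a constant, since we can then restart finitely many times.

For measurable $P:\Omega\to K$, the functional $\mathcal E(t,\cdot,P)$ has a minimizer by the lower semicontinuity theorems of [AF, B]. Comparison with $y_D$ bounds all minimizers in $W^{1,p}$. For some $\sigma,a>0$ they also satisfy
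$$\text{(a)}\quad\|\nabla y\|_{L^{p+\sigma}(\Omega')}\le C(\Omega')\ \ (\Omega'\Subset\Omega),\qquad\quad\text{(b)}\quad\int_\Omega e^{2a\langle\nabla y\rangle^p}\le C.\tag{4}$$
Bound (b) follows from (V3b). For (a), write $b=-\operatorname{div}B$ with $B$ bounded. Then $y$ is a local minimizer for the Carathéodory integrand $w(F,P(x))-B(x):F$, which lies between $c|F|^p-C$ and $C\langle F\rangle^p$. For such integrands, (a) is the higher integrability theorem of Giaquinta and Giusti [GG].

Put $f(F,P)=\Phi(\Sigma(F,P))P$.

### 2.1. Oscillations of minimizers

**Lemma 1.** *There are $\delta,C>0$ with the following property. Let $P_0,P_k:\Omega\to K$ be measurable with $|P_k-P_0|\le\delta$, and let $y_k$ minimize $\mathcal E(t_k,\cdot,P_k)$. Suppose that $y_k\rightharpoonup y$ in $W^{1,p}$ and that $(\nabla y_k,P_k)$ generates a Young measure. Denote integration against this measure at $x$ by $\mathbb E$, and set*
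$$A=\mathbb EF=\nabla y,\qquad Q=\mathbb EP,\qquad\omega=\mathbb E|P-Q|^2,$$
$$\beta=\mathbb E\big[m^{p-2}|F-A|^2\big],\qquad\text{where }m=\langle A\rangle+|F-A|.$$
*Then*
$$\beta+\big|\mathbb E[(P-Q):f(F,P)]\big|\le C\langle A\rangle^p\omega.\tag{5}$$
*In case (a) this holds a.e. In case (b) it holds after integration over $\Omega$.*

*Proof.* Take $\delta$ so small that the closed $\delta$-neighbourhood of $K$ lies in $GL^+(n)$. On this neighbourhood,
$$|\partial_Pw|+|\partial_P^2w|\le C\langle F\rangle^p,\qquad|\partial_F\partial_Pw|\le C\langle F\rangle^{p-1}.\tag{6}$$

*Consequence of minimality.* Let $D(x)=\mathbb E[w(F,P)-w(A,P)]$.

In case (b), compare $y_k$ with $y$. The functional $\int W_\infty(\nabla\,\cdot)$ is lower semicontinuous along $y_k$, and $|\nabla y_k|^p$ is equi-integrable by (4). Hence $\int_\Omega D\le0$.

In case (a), compare $y_k$ with $y_k+\eta(y-y_k)$, where $\eta\in C_c^\infty(\Omega;[0,1])$. Using (4) and $y_k\to y$ in $L^p$, we get
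$$\int_\Omega\mathbb E\big[w(F,P)-w(F+\eta(A-F),P)\big]\le0.$$
Letting $\eta$ tend a.e. to the indicator of an arbitrary measurable set gives $D\le0$ a.e.

*Lower bound for $D$.* By [KP], for a.e. $x$ Jensen's inequality $\mathbb Eg(F)\ge g(A)$ holds for all quasiconvex $g$ that are bounded below and have $p$-growth. After decreasing $c$ in (V1), we may take
$$g(F)=W_e(FQ^{-1})-c|FQ^{-1}|^2-c|FQ^{-1}|^p,\qquad Q=Q(x).$$
Uniform convexity of $|\cdot|^2+|\cdot|^p$ then gives
$$\mathbb E[w(F,Q)-w(A,Q)]\ge c_1\beta .$$
By (6) and Young's inequality,
$$\begin{aligned}|w(F,P)-w(A,P)-w(F,Q)+w(A,Q)|&\le Cm^{p-1}|F-A||P-Q|\\&\le\tfrac{c_1}4m^{p-2}|F-A|^2+Cm^p|P-Q|^2.\end{aligned}$$
Now $m^p\le C\langle A\rangle^p+Cm^{p-2}|F-A|^2$ and $|P-Q|\le2\delta$. For small $\delta$ we obtain
$$D\ge\tfrac{c_1}2\beta-C\langle A\rangle^p\omega.$$
This proves the bound on $\beta$.

*The covariance.* We have
$$|f(F,P)-f(A,Q)|\le C\langle A\rangle^p|P-Q|+C\langle A\rangle^{p-1}|F-A|.$$
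This follows from (6) if $|F-A|\le1$, and from the boundedness of $f$ otherwise. Since $\mathbb E(P-Q)=0$, we may subtract $f(A,Q)$ inside the covariance. Young's inequality then bounds the covariance by $C\langle A\rangle^p\omega+C\beta$. ∎

### 2.2. The approximation

Choose $T_*$ with $T_*M\max_K|P|\le\delta$, and let $t_i=iT_*/k$. Start from $P^k(0)=P_0$. Given $P^k(t_i)$, choose a minimizer $y_i$ of $\mathcal E(t_i,\cdot,P^k(t_i))$. On $[t_i,t_{i+1})$ put $y^k=y_i$ and solve, for a.e. $x$, the ordinary differential equation
$$\dot P^k=f(\nabla y^k,P^k).$$
The $P^k$ are uniformly Lipschitz in time with values in $L^\infty$, and $|P^k-P_0|\le\delta$.

Let $\Sigma^k=\Sigma(\nabla y^k,P^k)$ and $V^k=\Phi(\Sigma^k)$, so that $\Sigma^k:V^k=\psi(\Sigma^k)+\psi^*(V^k)$. Apply the chain rule on each interval and minimality at each node. This gives
$$\min_y\mathcal E(T_*,y,P^k(T_*))+\int_0^{T_*}\Big(\int_\Omega\psi^*(V^k)+G_k(t)\Big)dt\le\min_y\mathcal E(0,y,P_0),\tag{7}$$
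where $G_k(t)=\int_\Omega\psi(\Sigma^k(t))+\langle\dot\ell(t),y^k(t)\rangle$ is uniformly bounded.

### 2.3. Strong convergence of the plastic strain

By Arzelà–Ascoli, along a subsequence and for every $t$,
$$P^k(t)\overset*\rightharpoonup Q(t),\qquad|P^k(t)-Q(t)|^2\overset*\rightharpoonup\omega(t)\quad\text{in }L^\infty.$$
Both limits are Lipschitz in time, and $\omega(0)=0$. For bounded $\eta$,
$$\int_\Omega\eta\,\omega(t)=2\lim_k\int_0^t\!\!\int_\Omega\eta\,(P^k-Q):f(\nabla y^k,P^k),\tag{8}$$
because the term containing $\dot Q$ tends to zero.

Fix a time $s$. Every subsequence has a further subsequence to which Lemma 1 applies, with $y_k=y^k(s)$ and with $P_k$ the value of $P^k$ at the preceding node. Since $P_k-P^k(s)\to0$ uniformly, the mean and variance in the lemma are $Q(s)$ and $\omega(s)$. In particular they do not depend on the further subsequence, although the weak limit of $y^k(s)$ may.

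*Case (a).* Let $0\le\eta\in C_c(\Omega)$. Lemma 1 and weak lower semicontinuity give, for every $s$,
$$\limsup_k\int_\Omega\eta\Big[(P^k-Q):f(\nabla y^k,P^k)-C\omega\langle\nabla y^k\rangle^p\Big](s)\le0.$$
By (4), we may assume that $\langle\nabla y^k\rangle^p\rightharpoonup\varkappa$ in $L^1((0,T_*)\times\Omega')$ for all $\Omega'\Subset\Omega$. The reverse Fatou lemma and (8) yield
$$\omega(t,x)\le C\int_0^t\varkappa(s,x)\,\omega(s,x)\,ds\quad\text{a.e.}$$
For a.e. $x$ we have $\varkappa(\cdot,x)\in L^1(0,T_*)$. Gronwall's lemma gives $\omega=0$.

*Case (b).* Let $\Theta(t)=\int_\Omega\omega(t)$. By (4), every weak cluster point $y$ of $y^k(s)$ satisfies
$$\int_\Omega\langle\nabla y\rangle^p\omega(s)\le\Lambda\Theta(s)+Ce^{-a\Lambda}\qquad(\Lambda\ge1).$$
Thus (5) and (8) give $\Theta(t)\le C_1\int_0^t(\Lambda\Theta+e^{-a\Lambda})\,ds$, and so $\Theta(t)\le C_1te^{(C_1t-a)\Lambda}$. We require $T_*<a/C_1$ and let $\Lambda\to\infty$. Again $\omega=0$.

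Hence $P^k(t)\to P(t):=Q(t)$ in $L^2$ for every $t$. In particular $P$ takes values in $K$, and $V^k\overset*\rightharpoonup V:=\dot PP^{-1}$.

### 2.4. The flow rule

The deformations may still oscillate in time between different minimizers. We deal with this by the energy–dissipation argument of [MRS]. Put $e(t)=\min_y\mathcal E(t,y,P(t))$.

Fix $t$, and suppose that $y^k(t)\rightharpoonup y$ along a subsequence. Lemma 1 now gives $\beta=0$, so $\nabla y^k(t)\to\nabla y$ in measure. Apply Fatou's lemma to the energies of $y^k(t)$, and dominated convergence to those of any fixed competitor. It follows that $y$ minimizes $\mathcal E(t,\cdot,P(t))$ and that the minimum values converge to $e(t)$.

Let $\gamma(t)=\liminf_kG_k(t)$. By Fatou's lemma, for every $t$ there is a minimizer $y_t$ with
$$\int_\Omega\psi(\Sigma(\nabla y_t,P(t)))+\langle\dot\ell(t),y_t\rangle\le\gamma(t).$$
Since $\psi^*$ is convex and lower semicontinuous, (7) implies
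$$e(T_*)+\int_0^{T_*}\Big(\int_\Omega\psi^*(V)+\gamma\Big)dt\le e(0).\tag{9}$$

By (6), $e$ is Lipschitz. Let $t$ be an interior time at which both $e$ and $P:[0,T_*]\to L^2$ are differentiable, and let $y$ be any minimizer at time $t$. The difference quotients of $P$ are uniformly bounded, so $s\mapsto\mathcal E(s,y,P(s))$ is differentiable at $t$ by dominated convergence. This function touches $e$ from above at $t$. Therefore
$$-\dot e(t)=\int_\Omega\Sigma(\nabla y,P(t)):V(t)+\langle\dot\ell(t),y\rangle.\tag{10}$$

Taking $y=y_t$ and using Fenchel's inequality gives $-\dot e\le\int_\Omega\psi^*(V)+\gamma$. By (9), equality holds for a.e. $t$. Equality in Fenchel's inequality means that $V(t)=\Phi(\Sigma(\nabla y_t,P(t)))$.

After choosing a Borel representative of $V$, the set
$$\{(t,y):\mathcal E(t,y,P(t))=e(t),\ V(t)=\Phi(\Sigma(\nabla y,P(t)))\}$$
is Borel in $[0,T_*]\times\mathcal Y$, and almost all its sections are nonempty. The von Neumann–Aumann theorem provides a measurable selection $y(t)$. At the remaining times choose any minimizer. Integrating (10) gives the energy balance. ∎

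### 2.5. Proof of Corollary A′

Apply Theorem A with $\vartheta(\min\{\cdot,N\})$ in place of $\vartheta$. The solution satisfies $|\nabla y|\le L$ and $\dot P=\lambda(\operatorname{dev}\Sigma)P$ with $\lambda\ge0$. It suffices to bound $P$ independently of $N$. Then $\Sigma$ is bounded, and the truncation is inactive for large $N$.

In case 1, put $B=\operatorname{dev}(PP^\top)$. Since $|P^{-1}|\le C|P|^{n-1}$,
$$\tfrac12\tfrac d{dt}|P|^2\le\lambda|B|\big(C\langle P\rangle^{(n-1)p}-hs|P|^{s-2}|B|\big).$$
For large $|P|$ the constraint $\det P=1$ implies $|B|\ge c|P|^2$, so the right side is nonpositive.

In case 2, the matrix $C_p=P^\top P$ satisfies
$$\dot C_p=2\lambda\mu\big(F^\top F-\tfrac1n|F_e|^2C_p\big).$$
Here $|F_e|^2\ge n$ because $\det F_e=1$. For a unit vector $v$, the quantity $v\cdot C_pv$ therefore cannot increase while it exceeds $L^2$. ∎

## 3. The rate-independent flow rule at one point

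Write $\|u\|_V=|u(0)|+\operatorname{Var}_{[0,T]}u$. The next lemma is a version of the Lipschitz estimates for hysteresis operators due to Desch [De] and Brokate–Krejčí–Schnabel [BKS].

**Lemma 2.** *Let $\mathcal D=\{|u|\le N\}\times\{|v|\le R\}$ be a product of Euclidean balls. Let $\varphi\in C^{1,1}(\mathcal D)$ and let $m$ be Lipschitz on $\mathcal D$. Assume that*
$$\varphi\ge1\ \text{ where }|v|=R,\qquad\partial_v\varphi\cdot m=-1\ \text{ where }\varphi\ge0.$$
*Fix $(u_0,v_0)\in\mathcal D$ with $\varphi(u_0,v_0)\le0$. For each absolutely continuous $u$ with $u(0)=u_0$ and $\|u\|_V\le N$, there is a unique absolutely continuous $v$ with $v(0)=v_0$, $|v|\le R$ and*
$$\dot v=\lambda m(u,v),\qquad\lambda\ge0,\qquad\varphi(u,v)\le0,\qquad\lambda\varphi(u,v)=0.\tag{11}$$
*Moreover $\lambda\le C|\dot u|$, and two such solutions satisfy*
$$\|v_1-v_2\|_V\le C\|u_1-u_2\|_V.$$
*The constant depends only on $N$, $\|\varphi\|_{C^{1,1}}$ and $\|m\|_{C^{0,1}}$.*

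*Proof.* Solve $\dot v_k=\lambda_km(u,v_k)$ with $\lambda_k=k\varphi_+(u,v_k)$. While $|v_k|<R$ we have $\frac d{dt}\varphi_+\le C|\dot u|-k\varphi_+$, and hence
$$\varphi_+(t)\le C\int_0^te^{-k(t-s)}|\dot u(s)|\,ds.$$
Thus $\varphi_+\to0$ uniformly, and $v_k$ exists on $[0,T]$ for large $k$. The same bound shows that the $\lambda_k$ are equi-integrable. Along a subsequence, $v_k$ converges uniformly and $\lambda_k$ converges weakly in $L^1$. The limit satisfies (11).

Along any solution, $\dot\varphi=\beta-\lambda$ with $\beta=\partial_u\varphi\cdot\dot u$. Since $\dot\varphi=0$ a.e. on $\{\varphi=0\}$, we get $\lambda\le|\beta|\le C|\dot u|$. For two solutions,
$$|\lambda_1-\lambda_2|+\tfrac d{dt}|\varphi_1-\varphi_2|\le|\beta_1-\beta_2|\quad\text{a.e.}\tag{12}$$
Indeed, $\varphi_1>\varphi_2$ forces $\lambda_2=0$, and symmetrically. On $\{\varphi_1=\varphi_2\}$ we have $\lambda_1-\lambda_2=\beta_1-\beta_2$ a.e.

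Put $\delta=\|u_1-u_2\|_V$ and $\Delta(t)=\int_0^t|\dot v_1-\dot v_2|$. Then
$$|\beta_1-\beta_2|\le C|\dot u_1-\dot u_2|+C|\dot u_1|(\delta+\Delta),\qquad\dot\Delta\le C|\lambda_1-\lambda_2|+C|\dot u_1|(\delta+\Delta).$$
Integrating (12) gives $\Delta(t)\le C\delta+C\int_0^t|\dot u_1|\Delta$. Gronwall's lemma proves the estimate and uniqueness. ∎

## 4. Proof of Theorem B

The determinant is a null Lagrangian and $p>3$, so we may replace $W$ by $U$. After adding a constant, we may assume
$$U\ge c(1+|F|^p+|z|^2),\qquad|S|\le CU^{1-1/p},\qquad\text{where }S=\partial_FU.$$
In particular $U^{1/p}$ is Lipschitz in $F$. We write $q=(F,z)$ and also use $d$ for the product distance. A state $q$ is called *stable* if $|\xi(q)|_z\le r$.

The manifold $Z$ is the symmetric space $SL(3)/SO(3)$. It is complete and simply connected, with bounded nonpositive curvature, and $d(0,z)=|z|$. We use three standard consequences:

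* The inverse exponential map $\log_{\bar z}z$ is smooth in both arguments and $1$-Lipschitz in $z$.
* The function $d(\bar z,\cdot)$ is geodesically convex.
* The Hessian of $\frac12d(\bar z,\cdot)^2$ lies between $1$ and $C(1+d)$.

Define
$$\chi(\bar q;z)=\langle\xi(\bar q),\log_{\bar z}z\rangle_{\bar z},\qquad\rho(\bar q;q)=U(q)-U(\bar q)-S(\bar q):(F-\bar F)+\chi(\bar q;z).$$
Convexity gives
$$\rho(\bar q;q)\ge\theta\,d(\bar q,q)^2.\tag{13}$$
If $\bar q$ is stable, then $\chi(\bar q;\cdot)$ is $r$-Lipschitz and vanishes at $\bar z$. In that case
$$e(\bar q,q):=U(q)-U(\bar q)-S(\bar q):(F-\bar F)+r\,d(\bar z,z)\ge\theta\,d(\bar q,q)^2.\tag{14}$$

### Step 1. Incremental solutions

Let $t_i=i2^{-k}T$. Given $z_{i-1}$, minimize $\mathcal E(t_i,y,z)+r\int d(z_{i-1},z)$. For each $F$, the pointwise minimizer in $z$ is unique and depends continuously on $(F,z_{i-1}(x))$. The minimum value is convex and coercive in $F$. The direct method therefore gives a minimizer $(y_i,z_i)$.

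Put $q_i=(F_i,z_i)=(\nabla y_i,z_i)$ and $S_i=S(q_i)\in L^{p'}$. Variation in $y$ gives $-\operatorname{div}S_i=b(t_i)$. Variation in $z$ shows that $q_i$ is stable and that $\chi(q_i;z_{i-1})\le-r\,d(z_{i-1},z_i)$. By (13),
$$U(q_i)+r\,d(z_{i-1},z_i)\le U(q_{i-1})+S_i:(F_i-F_{i-1}).\tag{15}$$
Together with (14), this gives
$$\theta\,d(q_{i-1},q_i)^2\le(S_i-S_{i-1}):(F_i-F_{i-1}).$$
Integrate, and use equilibrium and Poincaré's inequality. As in [MT], we obtain
$$\|d(q_{i-1},q_i)\|_2\le C2^{-k}.\tag{16}$$
Summing (15) then gives $\int U(q_i)\le C$.

Let $q^k=(\nabla y^k,z^k)$ be the piecewise geodesic interpolant. By convexity, $\int U(q^k(t))\le C$ for all $t$. For nodes $s<s'$, summing (15) also gives
$$\int_\Omega e(q^k(s),q^k(s'))\le\sum_{s<t_i\le s'}\int_\Omega(b(t_i)-b(s))\cdot(y_i-y_{i-1})\le C(s'-s)^2.\tag{17}$$

### Step 2. A Young measure on histories

Regard $x\mapsto q^k(\cdot,x)$ as a map into the Polish space $\mathcal C=C([0,T];\mathbb R^{3\times3}\times Z)$. The functional
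$$J(q)=d(0,q(0))^2+\int_0^T|\dot q|^2$$
has compact sublevels in $\mathcal C$, and $\int_\Omega J(q^k)\le C$ by (16).

By the compactness theorem for Young measures [Bal], a subsequence generates probability measures $\nu_x$ on $\mathcal C$. Write $\mathbb E$ for integration against $\nu_x$. Integrals of nonnegative lower semicontinuous integrands are lower semicontinuous along the subsequence. Integrals of continuous, equi-integrable integrands converge.

Consequently, for a.e. $x$ we have $\mathbb EJ<\infty$, and $\nu_x$-almost every path starts at $q_0(x)$ and is stable at all times. Put
$$\bar F(t)=\mathbb EF(t),\qquad\sigma(t)=\mathbb ES(q(t)).$$
Then $\bar F(\cdot,x)\in H^1(0,T)$, and $\bar F(t)=\nabla y(t)$, where $y(t)$ is the weak limit of $y^k(t)$. Also $S(q^k(t))\rightharpoonup\sigma(t)$ in $L^{p'}$.

Call the times $i2^{-j}T$ dyadic. For dyadic $s,s'$ we claim that
$$\mathbb E[S(q(s)):F(s')]=\sigma(s):\bar F(s')\quad\text{a.e.}\tag{18}$$
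By the decomposition lemma [FMP], along a subsequence there are $\hat y^k\rightharpoonup y(s')$ in $W^{1,p}$ such that $|\nabla\hat y^k|^p$ is equi-integrable and $\nabla\hat y^k-\nabla y^k(s')\to0$ in measure. The products $S(q^k(s)):\nabla\hat y^k$ are equi-integrable, so they converge weakly to the left side of (18). Testing equilibrium with $\eta(\hat y^k-y(s'))$, where $\eta\in C_c^\infty(\Omega)$, shows that they converge in distributions to the right side. This proves (18).

### Step 3. An energy inequality at almost every point

Let $(s_i)$ be the dyadic partition of level $j$, and put
$$\epsilon_j(x)=\sum_i\mathbb E\,e(q(s_{i-1}),q(s_i)).$$
Each summand is nonnegative by (14), and $\int_\Omega\epsilon_j\le C2^{-j}$ by (17). Hence $\epsilon_j\to0$ a.e.

Fix $x$ outside all the exceptional null sets. Until the end of Step 4, constants may depend on $x$. By (18),
$$\mathbb E\Big[U(q(s_l))+r\sum_{i\le l}d(z(s_{i-1}),z(s_i))\Big]\le U(q_0)+\epsilon_j+\sum_{i\le l}\sigma(s_{i-1}):\big(\bar F(s_i)-\bar F(s_{i-1})\big).$$
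We have $|\sigma|\le C\,\mathbb EU$, and $\bar F$ has finite variation. The discrete Gronwall lemma therefore bounds $\mathbb EU(q(t))$ at dyadic times. Fatou's lemma extends the bound to all times. Since $|S|\le CU^{1-1/p}$, Vitali's theorem shows that $\sigma$ is continuous.

Letting $j\to\infty$, we get
$$\mathbb E\Big[U(q(t))+r\int_0^t|\dot z|_z\Big]\le U(q_0)+\int_0^t\sigma:\dot{\bar F}.\tag{19}$$
This holds first for dyadic $t$, and then for all $t$ by Fatou's lemma.

### Step 4. The Young measure is a Dirac mass

We first solve (2) with input $\bar F$. Apply Lemma 2 with $(u,v)=(F,z)$ and
$$\varphi=\tfrac12(|\xi|_z^2-r^2),\qquad m=\frac{\xi}{\max\{\operatorname{Hess}_zU[\xi,\xi],\,2\theta r^2\}}.$$
Its hypotheses hold for large $R$, because
$$\partial_z\varphi\cdot\xi=-\operatorname{Hess}_zU[\xi,\xi]\le-2\theta|\xi|_z^2,\qquad|\xi(F,z)|_z\ge2\theta|z|-|\xi(F,0)|.$$
We obtain an absolutely continuous path $\bar q=(\bar F,\bar z)$ that starts at $q_0$ and satisfies (2). Write $\bar S=S(\bar q)$ and $\bar\xi=\xi(\bar q)$. Below, $\partial_t$ acts on $\rho(\bar q(t);q)$ and $\chi(\bar q(t);z)$ with $q$ fixed.

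The function
$$\Theta(t)=\mathbb E\rho(\bar q(t);q(t))=\mathbb EU(q(t))-U(\bar q(t))+\mathbb E\chi(\bar q(t);z(t))$$
is bounded and nonnegative. Since $\chi$ is $r$-Lipschitz in $z$, almost every path satisfies
$$\chi(\bar q(t);z(t))\le\int_0^t\big(r|\dot z|_z+\partial_t\chi\big).$$
We also have
$$\tfrac d{dt}U(\bar q)=\bar S:\dot{\bar F}-\langle\bar\xi,\dot{\bar z}\rangle,\qquad\partial_t\rho=\langle\bar\xi,\dot{\bar z}\rangle-\dot{\bar S}:(F-\bar F)+\partial_t\chi .$$
Combine these formulas with (19) and $\mathbb E(F-\bar F)=0$. The dissipation cancels, and we are left with
$$\Theta(t)\le\int_0^t\mathbb EB(s,q(s))\,ds,\qquad B(t,q):=(S(q)-\bar S):\dot{\bar F}+\partial_t\rho .\tag{20}$$

We claim that, for a.e. $t$ and all stable $q$,
$$B(t,q)\le C|\dot{\bar q}|\,\rho(\bar q;q).\tag{21}$$
Note that $\bar q$ ranges over a compact set.

*Suppose that $d(\bar q,q)\ge1$.* Since $\log_{\bar z}z=-\operatorname{grad}_{\bar z}\frac12d(\bar z,z)^2$, the Hessian bound gives
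$$|B|\le C|\dot{\bar q}|(1+|S|+|F|+|z|)\le C|\dot{\bar q}|U(q).$$
By (13), $U(q)\le\rho+C(1+d(\bar q,q))\le C\rho$. This proves (21) in this case.

*Suppose that $d(\bar q,q)\le1$.* Work in the linear coordinates $(F,z)$. The smooth function $\rho$ vanishes to second order on the diagonal $q=\bar q$. Hence so does $(\partial_{\bar q}+\partial_q)\rho$, and
$$\partial_t\rho=-\partial_q\rho\cdot\dot{\bar q}+O(|\dot{\bar q}||q-\bar q|^2).$$
Let $v=\dot{\bar z}$, regarded as a constant coordinate vector. Since $\partial_F\rho=S-\bar S$ and $q$ is stable,
$$B\le r|v|_z-\partial_z\chi(\bar q;z)\cdot v+C|\dot{\bar q}||q-\bar q|^2.$$
The smooth function $z\mapsto r|v|_z-\partial_z\chi(\bar q;z)\cdot v$ is nonnegative, because $\chi$ is $r$-Lipschitz. It vanishes at $\bar z$ by the flow rule. It is therefore at most $C|v||z-\bar z|^2$. Now (21) follows from (13).

By (20), (21) and Gronwall's lemma, $\Theta=0$. Hence $\nu_x$ is the Dirac mass at $\bar q$.

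### Step 5. Conclusion

It follows that $q^k\to\bar q$ in measure, as maps from $\Omega$ into $\mathcal C$. Rename the limit $q=(\nabla y,z)$. It satisfies (2) by construction. It is Lipschitz into $L^2$ by (16), and $\int U(q(t))\le C$.

Equation (1) passes to the limit at dyadic times. It extends to all times because $S(q(t))$ is bounded in $L^{p'}$ and is continuous in $t$ for a.e. $x$. Integrating (14) and using (1) gives (S).

By (14), (17) and Fatou's lemma,
$$0\le\int_\Omega e(q(s),q(s'))\le C(s'-s)^2\qquad\text{for dyadic }s<s'.$$
Sum over dyadic partitions and refine them. For dyadic $t$ this gives
$$\int_\Omega U(q(t))+r\int_0^t\!\!\int_\Omega|\dot z|_z=\int_\Omega U(q_0)+\int_0^t\!\!\int_\Omega b\cdot\dot y .$$
For arbitrary $t$, take dyadic $s\uparrow t$. Fatou's lemma gives "$\le$", and $\int e(q(s),q(t))\ge0$ gives "$\ge$". Integration by parts in time yields (E). ∎

### Proof of Corollary B′

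Take $c_*=a_3$ and $p=8$. A geodesic through $(F,z)$ has the form
$$F(s)=F+sG,\qquad C_p(s)=e^ze^{2sv}e^z,\qquad v\in Z,$$
and its squared speed is $|G|^2+|v|^2$. Along it, $|F_e|^2=|(F+sG)e^{-z}e^{-sv}|^2$.

This expression is convex in $s$ when $v=0$. When $G=0$ it is a nonnegative combination of exponentials, and so is again convex. Thus both diagonal blocks of the Hessian of $a_1|F_e|^2+a_2|F_e|^4$ are nonnegative. Its mixed block is bounded by $C\langle F\rangle^3e^{4|z|}|G||v|$.

The Hessian of $e^{|z|^2}$ is at least $2e^{|z|^2}\ge ce^{8|z|}$. Therefore
$$\frac{d^2U}{ds^2}\Big|_{s=0}\ge c\kappa\langle F\rangle^6|G|^2-C\langle F\rangle^3e^{4|z|}|G||v|+ch\,e^{8|z|}|v|^2.$$
This is uniformly positive definite when $h\kappa\ge C_0$. Finally, $U\ge\kappa|F|^8+he^{|z|^2}$, and
$$|\partial_FU|\le C(\langle F\rangle^7+e^{7|z|})\le CU^{7/8}.\qquad∎$$

## 5. Proof of Theorem C

Put $\bar F=\nabla\bar y$. Let its values lie in a compact set $K\subset GL^+(3)$, and choose $N,r_1$ such that
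$$\sup_t\|\partial_t\bar F(t)\|_{C^\alpha}\le Nr,\qquad r\le r_1.\tag{22}$$
In Steps 1–3, all constants, including $h_0$, depend only on $\Omega,T,\alpha,W_e,H,c_0,K,N,r_1$. We need this uniformity for part (ii).

In those steps we modify $W_e$ outside a neighbourhood of $K$, and $H$ outside a neighbourhood of $0$, so that both are globally smooth. The solution will stay in the unmodified region.

### Step 1. The function space

Let $\mathbb X$ consist of the continuous functions on $[0,T]\times\overline\Omega$ for which
$$\|f\|=\sup_x\|f(\cdot,x)\|_V+\sup_{x\ne x'}\frac{\|f(\cdot,x)-f(\cdot,x')\|_V}{|x-x'|^\alpha}+\sup_{s\ne t}\frac{\|f(t)-f(s)\|_2}{|t-s|}$$
is finite. We use three elementary properties.

* Closed balls of $\mathbb X$ are compact in the uniform topology. Indeed, they are equicontinuous, and the norm is lower semicontinuous.
* The function $f(\cdot,x)$ is absolutely continuous for every $x$. The third term gives this for a.e. $x$, and the second extends it to all $x$.
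* We have $\|fg\|\le C\|f\|\|g\|$, and composition with a smooth function maps bounded sets to bounded sets. This follows from the product and chain rules in $W^{1,1}(0,T)$.

Let $A(t)=D^2W_e(\bar F(t))$. Define $\mathcal T(t)\sigma=\nabla\eta$, where $\eta\in H_0^1$ solves $\operatorname{div}(A(t)\nabla\eta+\sigma)=0$. Stability of the branch makes $\mathcal T(t)$ uniformly bounded on $L^2$. It also implies the uniform Legendre–Hadamard condition, so the Schauder estimates for the Dirichlet problem [Mo, Ch. 6] make $\mathcal T(t)$ uniformly bounded on $C^\alpha(\overline\Omega)$. In both operator norms $\mathcal T$ is $C^1$, with $\mathcal T'=\mathcal T\dot A\mathcal T$.

**Lemma 3.** *The operator $(\mathcal T\sigma)(t)=\mathcal T(t)\sigma(t)$ is bounded on $\mathbb X$.*

*Proof.* The bound for the third term of the norm is immediate. The sum of the first two terms is equivalent to
$$[f]=\|f(0)\|_{C^\alpha}+\sup\Big\|\sum_j\pm\big(f(t_j)-f(t_{j-1})\big)\Big\|_{C^\alpha},$$
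where the supremum is over all partitions and all signs. To see this, fix $x,x'$ and a component of $f$, and choose the signs that realize the corresponding variation sum.

If $L$ is time-independent and bounded on $C^\alpha$, then $[Lf]\le\|L\|[f]$. Moreover $[\mathbf 1_{\{t>s\}}\sigma]\le C[\sigma]$ for every $s$. The lemma now follows from
$$\mathcal T(t)\sigma(t)=\mathcal T(0)\sigma(t)+\int_0^T\mathcal T'(s)\big(\mathbf 1_{\{t>s\}}\sigma(t)\big)\,ds.\qquad∎$$

### Step 2. The plastic response

Let $G\in\mathbb X$ satisfy $G(0)=0$ and $\|G\|\le r$, and put $F=\bar F+G$. For $h\ge1$, introduce the variables
$$u=(F-I)/r,\qquad v=hz/r.$$
By (22), $\|u\|\le N'$ for a constant $N'$. Write $|\dot z|_z^2=\dot z\cdot g(z)\dot z$, so that $g(0)=\mathrm{Id}$, and define
$$\Xi(u,v)=-r^{-1}g(z)^{-1/2}\partial_zW_h(F,z).$$
The flow rule (2) says that $|\Xi|\le1$, and that $\dot v$ is a nonnegative multiple of $g^{-1/2}\Xi$ which vanishes where $|\Xi|<1$.

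Let $\mathbb H=D^2H(0)\ge c_2>0$. Since $DW_e(I)=0$ and $DH(0)=0$, we have $|\Xi(u,0)|\le C_2$ for $|u|\le N'$. Fix $R=(C_2+3)/c_2$. On $\{|u|\le N'\}\times\{|v|\le R\}$, the map $\Xi$ is bounded in $C^2$ uniformly in $r$ and $h$, and
$$\partial_v\Xi=-\mathbb H+O(1/h),\qquad g^{-1/2}=\mathrm{Id}+O(1/h).$$

Put $\varphi=\frac12(|\Xi|^2-1)$. For large $h$ we have $|\Xi|\ge2$ where $|v|=R$, and
$$a:=-\partial_v\varphi\cdot g^{-1/2}\Xi\ge\tfrac{c_2}2|\Xi|^2 .$$
Lemma 2 therefore applies at every $x$, with $m=g^{-1/2}\Xi/\max\{a,c_2/2\}$, initial state $(0,0)$ and uniform constants. Its estimates bound each of the three terms of $\|v\|$. We obtain a solution $z[G]\in\mathbb X$ of (2) with
$$z[G](0)=0,\qquad\|z[G]\|\le Cr/h.\tag{23}$$

The map $G\mapsto z[G]$ is continuous in the uniform topology. To see this, let $G_k\to G$ uniformly. Along a subsequence, $v_k$ converges uniformly by (23), and the multipliers $\lambda_k\le C|\dot u_k|$ converge weakly in $L^2((0,T)\times\Omega)$. Relations (11) pass to the limit. Uniqueness in Lemma 2 identifies the limit for a.e. $x$, and continuity identifies it for all $x$.

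### Step 3. The fixed point

Let $S=\partial_FW_h$, which does not depend on $h$. Equation (1), together with the boundary condition, is equivalent to
$$G=\mathcal T\mathcal N(G),\qquad\mathcal N(G)=S(\bar F+G,z[G])-S(\bar F,0)-AG .$$
By Taylor's formula, $\mathcal N$ is the sum of a term quadratic in $G$ and a term linear in $z$, with coefficients that are smooth functions of $(\bar F,G,z)$. Lemma 3 and (23) give
$$\|\mathcal T\mathcal N(G)\|\le C_3(\|G\|^2+r/h).$$

Choose $\delta\le1$ with $C_3\delta r_1\le\frac12$, and then $h_0\ge2C_3/\delta$. For $h\ge h_0$, the map $\mathcal T\mathcal N$ preserves the set
$$\{G\in\mathbb X:G(0)=0,\ \|G\|\le\delta r\},$$
which is convex and compact in the uniform topology.

The map is continuous on this set. Indeed, uniform convergence of $G_k$ gives uniform convergence of $\mathcal N(G_k)$. The images then converge in $C([0,T];L^2)$, and hence uniformly by compactness.

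Schauder's fixed point theorem provides a fixed point $G$. It has the form $G=\nabla(y-\bar y)$ with $y-\bar y\in H_0^1$. If $\delta$ is small enough and $h_0$ large enough, $\nabla y\,e^{-z}$ and $z$ remain in the unmodified regions. This proves (i).

The solution is not merely elastic. If $z\equiv0$, then $\|G\|\le C_3\|G\|^2$ forces $G=0$. So plastic flow occurs whenever the elastic branch violates the yield condition.

### Step 4. Small loads and global stability

By (3) and Korn's inequality, $D^2W_e(I)$ is coercive on $H_0^1$. Write $b_0=\operatorname{div}B_0$ with $B_0\in C^1([0,T];C^\alpha)$. For small $\varepsilon$, the implicit function theorem in $C^{1,\alpha}$ gives a stable elastic branch for the load $\varepsilon b_0$, with $\bar y=\mathrm{id}$ on $\partial\Omega$ and $\|\partial_t\bar F\|_{C^\alpha}\le C\varepsilon$.

Thus $c_0$, $K$, $N$ and $r_1$ can be chosen independently of $\varepsilon$. Part (i) gives a threshold $h_0\ge1$ independent of $\varepsilon$, and solutions with
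$$|\nabla y-I|+|z|\le C\varepsilon.$$
By the flow rule, $\partial_tW_h(\nabla y,z)=S:\nabla\dot y-r|\dot z|_z$. Integrating and using (1) gives (E).

To prove (S), we add a null Lagrangian, as in [FT, CDKM]. Let
$$\mathfrak n(F)=\det F-1-\operatorname{tr}(F-I).$$
For $\det F>0$, write $F=Q+E$ with $Q\in SO(3)$ and $|E|=\operatorname{dist}(F,SO(3))$. Then
$$\mathfrak n(F)\ge\tfrac14|Q-I|^2-C|E|^2.$$
For $|E|\le1$ this follows from $\mathfrak n(Q)=\frac12|Q-I|^2$ and $D\mathfrak n(Q)=Q-I$. For $|E|\ge1$ it follows from $\det F>0$. By (3), for a small fixed $\gamma>0$,
$$W_1+\gamma\mathfrak n\ge c(|F-I|^2+|z|^2).$$
Taking $F=e^z$ in (3) also gives $H(z)\ge c|z|^2$.

We use the following observation. Suppose that $\Psi$ is $C^2$ near $q_*$, that $\Psi(q_*)=0$, and that $\Psi(q)\ge c|q-q_*|^2$ everywhere. Then, for $q$ close to $q_*$,
$$\Psi(\hat q)\ge\Psi(q)+D\Psi(q)(\hat q-q)+\tfrac c4|\hat q-q|^2\qquad\text{for all }\hat q.$$
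Indeed, $D^2\Psi\ge c$ on a small ball around $q_*$, which handles $\hat q$ in that ball. Outside the ball, use the lower bound on $\Psi$ and the fact that $\Psi(q)$ and $D\Psi(q)$ tend to zero as $q\to q_*$.

Apply the observation to $W_1+\gamma\mathfrak n$ and to $H$, and recall that $W_h=W_1+(h-1)H$. Take $q=(\nabla y(t),z(t))$ and $\hat q=(\nabla\hat y,\hat z)$, and integrate. The terms involving $\mathfrak n$ disappear because $\hat y-y\in W_0^{1,3}$. Using (1) and $|\xi|_z\le r$, we get, for small $\varepsilon$,
$$\mathcal E(t,\hat y,\hat z)-\mathcal E(t,y,z)\ge\int_\Omega\big(c|\hat z-z|^2-r|\hat z-z|_z\big).\tag{24}$$

Finally, for $|z|\le1$ and all $\hat z$,
$$d(z,\hat z)\ge|\hat z-z|_z-C|\hat z-z|^2.\tag{25}$$
To see this, put $s=|\hat z-z|_z$. If $s\le1$, every curve from $z$ to $\hat z$ must reach the boundary of the ellipsoid $\{|\cdot-z|_z\le s\}$. Inside this ellipsoid the metric is at least $(1-Cs)|\cdot|_z$, so $d(z,\hat z)\ge s(1-Cs)$. If $s\ge1$, the right side of (25) is nonpositive for large $C$.

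Since $r=\varepsilon r_0$, inequalities (24) and (25) give (S) once $C\varepsilon r_0\le c$. ∎
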